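\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cost}{\operatorname{cost}}

\title{The Order of Small Dense Subhypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $r\ge2$ and $s>r/(r-1)$, let $t_r(n,d,s)$ be the least $t$ such that average degree $d$ in an $n$-vertex $r$-graph forces a subhypergraph of average degree at least $s$ on at most $t$ vertices. Put $w=nd^{-s/((r-1)s-r)}$. Janzer, Sudakov and Tomon for graphs, and Kuang and Wang for hypergraphs, showed that $t_r(n,d,s)$ equals $w$ up to a polylogarithmic factor when $w\ge1$. We remove this factor: for every fixed $\eta>0$, we have $t_r(n,d,s)=\Theta(w)$ whenever $w\ge\log n\,(\log\log n)^{1+\eta}$. For rational $s$ we also determine the order of $t_r(n,d,s)$ whenever $w=O(1)$; at $w=1$ it is $\log n/\log\log n$. In all remaining cases our bounds differ by a factor $O((\log\log n)^{1+\eta})$.
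\end{abstract}

\section{Introduction}
An \emph{$r$-graph} $H$ consists of a finite vertex set $V(H)$ and a set $E(H)$ of $r$-element subsets of it. Its average degree is $re(H)/|V(H)|$. For $r\ge2$ and $1<s\le d\le\binom{n-1}{r-1}$, we write $t_r(n,d,s)$ for the least integer $t$ with the following property: in any $r$-graph with $n$ vertices and average degree at least $d$, some nonempty subhypergraph with at most $t$ vertices has average degree at least $s$. The case $r=s=2$ is the girth problem. The general question is due to Feige and Wagner and was restated by Janzer, Sudakov and Tomon.

\begin{problem}[\cite{FW}, \cite{JST}]\label{prob}
Find the order of growth of $t_r(n,d,s)$ when $r$ and $s$ are fixed.
\end{problem}

Kuang and Wang~\cite{KW} showed that the answer changes at $c_r=r/(r-1)$. For $r\ge3$ they found the order of $t_r(n,d,s)$ when $s\le c_r$. This paper concerns the supercritical range $s>c_r$, where the relevant quantities are
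\[
\alpha=\frac{s}{(r-1)s-r},\qquad w=nd^{-\alpha},\qquad L=\frac{\log n}{\log(2+(\log n)/w)}.
\]
For graphs, Janzer, Sudakov and Tomon~\cite{JST} proved that $t_2(n,d,s)\le w(\log d)^{O(1)}$ when $w\ge1$ and $d$ is large, as conjectured in~\cite{FW}. Kuang and Wang~\cite{KW} obtained the same bound for all $r\ge3$ by reducing to graphs. Both papers also give a bound independent of $n$ when $w$ is polynomially small; for graphs and integer $s$ this goes back to Jiang and Newman~\cite{JN}. More recently, Hunter, B.~Janzer, O.~Janzer and Sudakov~\cite{HJJS} found, in graphs and for even $s$, a subgraph of \emph{minimum} degree at least $s$ on $O(\max\{w(\log n)^{180},\log n\})$ vertices.

In the other direction, random hypergraphs give the following bound. It is due to Kuang and Wang~\cite{KW} for $r\ge3$ and $w\ge1$, and their argument works in general.

\begin{proposition}\label{prop:lower}
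For every fixed $r\ge2$ and $s>c_r$, we have $t_r(n,d,s)=\Omega(w+L)$.
\end{proposition}

We show that this has the right order outside a narrow range of $d$.

\subsection{The case of real \texorpdfstring{$s$}{s}}

\begin{theorem}\label{thm:main}
For every integer $r\ge2$ and all real numbers $s>c_r$ and $0<\eta\le1$, there is a constant $C=C(r,s,\eta)$ such that, for all $n$ and all $s\le d\le\binom{n-1}{r-1}$,
\[
t_r(n,d,s)\le C\bigl(w+L\log^{1+\eta}(3+L)\bigr).
\]
\end{theorem}

Since $L=O(\log n)$, the polylogarithmic factor of~\cite{JST,KW} can be replaced by a constant in almost the whole range.

\begin{corollary}\label{cor:main}
Fix $r\ge2$, $s>c_r$ and $\eta>0$. If $s\le d\le\bigl(n/(\log n\,(\log\log n)^{1+\eta})\bigr)^{1/\alpha}$, then
\[
t_r(n,d,s)=\Theta(nd^{-\alpha}).
\]
\end{corollary}

By Proposition~\ref{prop:lower}, this conclusion is false when $w=o(\log n)$. So the range of $d$ is also optimal, apart from the power of $\log\log n$.

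\subsection{The case of rational \texorpdfstring{$s$}{s}}

For rational $s$, the error factor can be made to depend on $w$ alone.

\begin{theorem}\label{thm:rational}
For every integer $r\ge2$, rational number $s>c_r$ and $0<\eta\le1$, there is a constant $C=C(r,s,\eta)$ such that, for all $n$ and all $s\le d\le\binom{n-1}{r-1}$,
\[
t_r(n,d,s)\le C\bigl(w+L\log^{1+\eta}(3+w)\bigr).
\]
In particular, $t_r(n,d,s)=\Theta(L)$ whenever $d=\Omega(n^{1/\alpha})$.
\end{theorem}

Feige~\cite[Conjecture~1.7]{Feige} conjectured that $t_3(n,d,2)=\widetilde O(n/d^2)$ for $d\le\sqrt n$, and Kuang and Wang proved this with a factor $(\log d)^{O(1)}$. Our results give the best possible factor depending on $n$, and show that usually none is needed.

\begin{corollary}
For $2\le d\le\sqrt n$ we have $t_3(n,d,2)=O\bigl(nd^{-2}\log n/\log\log n\bigr)$, and this is tight at $d=\sqrt n$. If $d\le\sqrt{n/\log n}\,/\log\log n$, then $t_3(n,d,2)=\Theta(n/d^2)$.
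\end{corollary}

There is also a consequence for Tur\'an numbers. Let $\mathcal F_{r,s,t}$ consist of the $r$-graphs with at most $t$ vertices and average degree at least $s$. If $d=n^{1/\alpha+\delta}$ with $\delta>0$ fixed, then $L\to1/(\alpha\delta)$. Hence, for rational $s$, large $t$, and $n$ large in terms of $t$,
\[
\operatorname{ex}_r(n,\mathcal F_{r,s,t})=n^{r-r/s+\Theta(1/t)}.
\]
For graphs and even $s$, the upper bound here already follows from work of Janzer~\cite{Janzer}.

We do not prove that $t_r(n,d,s)=\Theta(w+L)$ for all $d$. For rational $s$ this remains open in the window $1\ll w\ll\log n\,(\log\log n)^{1+\eta}$, and for irrational $s$ it remains open for small $w$ as well. The loss comes from a doubling argument that spends a constant amount of deficiency in each round. A loss of the same kind occurs in the bounds of~\cite{SS,JMMS} for the Brown--Erd\H{o}s--S\'os problem, where it is not known how to avoid it.

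\subsection{Proof Overview}

Take $\rho$ slightly larger than $s/r$, and call $\rho|X|-e(X)$ the \emph{deficiency} of a set $X$. The proof in~\cite{JST} takes a union of balanced trees with common leaves. Each leaf adds a constant to the deficiency, and this is one source of the logarithmic loss. We instead attach our structures to \emph{blocks}, which are sets of very small deficiency. The aim is to cover most vertices by blocks with about $w$ vertices and deficiency $O(w/\log d)$. We build such a cover from covers by smaller blocks, starting from single vertices (Proposition~\ref{prop:cover}).

The main ingredient is Lemma~\ref{lem:growth}, which builds one larger block. We keep a base set $S$ and define the \emph{cost} of a vertex as the least increase in deficiency needed to add it to $S$. For a suitable $\beta$, a random hypergraph has about $w\beta^u$ vertices of cost $u$. Suppose that our hypergraph has more than this, by a factor $\nu$. By adding boundedly many smaller blocks to $S$ and applying convexity to paths of two edges, we turn $\nu$ into roughly $\nu^2$. This cannot go on for long. As the excess factor grows doubly exponentially, later rounds can use much smaller blocks than earlier ones, and so the total deficiency is a convergent sum.

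For rational $s$ the costs repeat periodically, so the same blocks can be used many times. This reduces the problem to finding cycles in an auxiliary multigraph (Lemma~\ref{lem:auxiliary}).

Several ingredients have earlier sources. The way costs change along an edge follows the caterpillars of~\cite{BCCFV,BC,JST}. Closing a set with respect to deficiency is Hrushovski's device~\cite{Hrushovski}. Doubling at a bounded cost in deficiency appears in~\cite{SS,JMMS}. Fixing a set of marked vertices and looking for cycles over it is an idea of Feige and Wagner~\cite{FW}, also used in~\cite{KW}. Growth through several scales was suggested by the contagious sets of Feige, Krivelevich and Reichman~\cite{FKR} in random graphs.

\section{Preliminaries}
Logarithms are natural. Unless stated otherwise, implicit constants depend only on $r$, $s$ and $\eta$. We write
\[
\rho_0=s/r,\qquad \kappa=(r-1)\rho_0-1>0,
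\]
so that $\alpha=\rho_0/\kappa$ and $d=(n/w)^{r-1-1/\rho_0}$. Since $d\le n^{r-1}$, we always have $L=\Omega(1)$.

Let $e(X)$ be the number of edges contained in a set $X$. This function is supermodular. An $r$-graph is \emph{$K$-sparse} if $e(X)<\rho_0|X|$ for every nonempty set $X$ with $|X|\le K$. It is \emph{almost $d$-regular} if all its degrees lie in $[d,12rd]$.

\begin{lemma}\label{lem:regular}
If there is a $K$-sparse $n$-vertex $r$-graph of average degree at least $d\ge1$, then there is a $K$-sparse almost $d/(4r)$-regular $r$-graph with between $n/6$ and $2n$ vertices.
\end{lemma}
\begin{proof}
Keep exactly $\lceil nd/r\rceil$ edges. Split each vertex of degree $x$ into $\lceil x/\lceil2d\rceil\rceil$ vertices of degree at most $\lceil2d\rceil\le3d$, sharing its edges among them. At most $2n$ vertices result. The new $r$-graph is $K$-sparse, because undoing the splitting maps any set to a set with no more vertices and no fewer edges. Now repeatedly delete vertices of degree less than $d/(4r)$. At least $nd/(2r)$ edges survive, and hence at least $n/6$ vertices.
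\end{proof}

The next lemma avoids a given set of vertices and gives each remaining vertex its own edges. A similar use of Hall's theorem occurs in~\cite{KW}.

\begin{lemma}\label{lem:own}
Let $G$ be almost $d$-regular and let $Y\subseteq V(G)$. There is a set $V'\subseteq V(G)\setminus Y$ with $|V(G)\setminus V'|\le24r^2|Y|$, together with pairwise disjoint sets $E_x$ $(x\in V')$, such that $E_x$ consists of $\lfloor d/(2r^2)\rfloor$ edges of $G[V']$ containing $x$.
\end{lemma}
\begin{proof}
Delete $Y$, and then repeatedly delete vertices of degree less than $d/(2r)$. Let $V'$ be what remains and let $z=|V(G)\setminus V'|$. The number of edges lost is at least $dz/r$ and at most $12rd|Y|+dz/(2r)$, so $z\le24r^2|Y|$. Every $X\subseteq V'$ meets at least $|X|d/(2r^2)$ edges of $G[V']$, so Hall's theorem gives the sets $E_x$.
\end{proof}

We call $x$ the \emph{owner} of the edges in $E_x$. For rational $s$ we also need the following form of the Moore bound, which is a variant of the excess lemma in~\cite{KW}.

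\begin{lemma}\label{lem:excess}
Let $\Gamma$ be a loopless multigraph with at most $N$ vertices and minimum degree at least $u+1\ge4$. For every integer $1\le x\le e(\Gamma)/2$, there is a subgraph $\Gamma'$ with $e(\Gamma')-|V(\Gamma')|\ge x$ and $e(\Gamma')=O(x(1+\log N/\log u))$.
\end{lemma}
\begin{proof}
Call the number of edges minus the number of vertices the \emph{excess}. The excess of a component is at least half its number of edges. So we may share $x$ among some components, and it suffices to treat connected $\Gamma$. Start with one vertex and enlarge the current connected subgraph $x+1$ times, as follows.

Choose an unused edge $yz$ with $y$ in the subgraph. If $z$ is also in the subgraph, add $yz$. Otherwise run a breadth-first search from $z$ in $\Gamma-yz$. Its levels grow by a factor of at least $u$ until some edge leads into the subgraph or to a vertex already found. This happens within $1+\log N/\log u$ levels. Add that edge, the edge $yz$, and the at most two search paths involved. In both cases the excess increases by one.
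\end{proof}

\section{Lower bound via alteration}
We follow the argument of~\cite{KW}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\gamma>0$ be a small constant. We may assume that $n$ is large and $w\ge n^{-\gamma}$, since otherwise $w+L=O(1)$. Let $K=c(w+L)$ with $c>0$ small. Then $K\le3cw$ if $w\ge\log n$, and $K\le2c\log n$ otherwise.

Choose each $r$-set independently with probability $2d/\binom{n-1}{r-1}<1$. Let $Z_v$ count the subhypergraphs with $v$ vertices and $\lceil\rho_0v\rceil$ edges. For some constant $C$,
\[
\E Z_v\le\left(\frac{en}{v}\right)^v\left(Cd\left(\frac vn\right)^{r-1}\right)^{\lceil\rho_0v\rceil}.
\]
For $v\le K$ we have $Cd(v/n)^{r-1}=C(v/w)^{1/\alpha}(v/n)^{1/\rho_0}\le1$. Hence $\E Z_v\le(C'(v/w)^\kappa)^v$ for a constant $C'$.

If $w\ge\log n$, these expectations sum to at most $1$. Otherwise put $x=(\log n)/w>1$. Then $K\log(2+x)\le3c\log n$, so their sum is at most $K\exp(O(K\log(2+x)))\le\sqrt n$. Delete one edge from each subhypergraph counted. The result is $K$-sparse, and its expected number of edges is at least $2nd/r-\sqrt n\ge nd/r$.
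\end{proof}

\section{Upper bound: real \texorpdfstring{$s$}{s}}
\subsection{Choice of parameters}
Both upper bounds assert that $t_r(n,d,s)=O(K)$ for some $K\ge w+L$. We are free to multiply $K$ by a large constant. We may also assume that $n/K$ is large, since $t_r(n,d,s)\le n$. Lemma~\ref{lem:regular} changes $n,d,w,L$ only by bounded factors. So it suffices to reach a contradiction, for the relevant $K$, from the following assumption. It stays in force for the rest of the paper.
\begin{quote}
$G$ is a $K$-sparse almost $d$-regular $r$-graph on $n$ vertices and $K\ge C(w+L)$. The constant $C$ is sufficiently large, and $n/K$ is sufficiently large in terms of $C$.
\end{quote}
Define
\[
\eps=\min\left\{1,\ \kappa\rho_0\frac{\log(K/w)}{\log(n/K)}\right\},\qquad
\rho=\rho_0+\eps,\qquad \beta=(n/K)^{1/\rho},\qquad d_*=\beta^{(r-1)\rho-1}.
\]
Then $\beta$ and $d_*$ are large. We have $d/d_*\ge(K/w)^{1/\alpha}(n/K)^{-\eps/\rho_0^2}\ge1$, and $\rho/((r-1)\rho-1)\le\alpha$. Thus
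\begin{equation}\label{eq:basic}
d\ge d_*,\qquad n=K\beta^\rho\le Kd_*^{\alpha}.
\end{equation}
With $x=(\log n)/w$, we have $K/w\ge2+2x/\log(2+x)\ge\sqrt{2+x}$. Together with $K/w\ge C$, this gives
\begin{equation}\label{eq:eps}
\log(K/w)\ge\frac{\log n}{2L},\qquad \eps=\Omega(1/L),\qquad \eps\log\beta=\Omega(\log C).
\end{equation}

The \emph{deficiency} $\varphi(X)=\rho|X|-e(X)$ is submodular. Since $G$ is $K$-sparse,
\begin{equation}\label{eq:sparse}
\varphi(X)\ge\eps|X|\qquad\text{whenever }|X|\le K.
\end{equation}
A \emph{$D$-block} is a set $X$ with $|X|\le K$ and $\varphi(X)\le D$. We say that $G$ is \emph{$(P,D)$-coverable} if some family of at most $P\beta^\rho=Pn/K$ $D$-blocks covers all but at most $n/P$ vertices. Single vertices show that $G$ is $(P,\rho)$-coverable for every $P\ge K$.

\subsection{Growing blocks via doubling}

\begin{lemma}\label{lem:growth}
There is a constant $C_1=C_1(r,s)$ with the following property. Let $2\le P<K$ and $Q\ge P^{C_1}$, and put
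\[
v=K/P,\qquad Q_j=Q^{(3/2)^j},\qquad J=\lceil C_1\log(2+v)\rceil.
\]
Suppose that $G$ is $(Q_j,D_j)$-coverable for $0\le j<J$, and that
\[
D:=C_1\Bigl(1+\frac{v\log Q}{\log\beta}+\sum_{j<J}D_j\Bigr)\le\frac{\eps K}{2}.
\]
Then $G$ is $(P,D)$-coverable.
\end{lemma}

\begin{proof}
It suffices to show that every set $U$ of more than $n/P$ vertices meets some $D$-block in more than $v$ vertices. Indeed, we can apply this repeatedly to the set of uncovered vertices, and we stop after at most $n/v=Pn/K$ rounds. Suppose that $U$ is a counterexample.

Put $k=\lceil2\alpha+2\rho_0+4\rceil$ and $A=(2k+2)(r+2)$. We take $C_1$ large in terms of these constants. In particular $Q$ is large and $Q_{j+1}\ge2Q_j$.

Let $Y$ consist of the vertices missed by at least one of the $J$ covers, so $|Y|\le2n/Q$. Take $V'$ and the sets $E_x$ from Lemma~\ref{lem:own}. Then $|U\cap V'|\ge n/(2P)$. For each $j<J$ with $Q_j\le d_*^{1/4}$, reserve $k$ \emph{layers of level $j$}. Such a layer consists of $\lceil d_*/Q_j\rceil$ edges of $E_x$ for every $x\in V'$. All layers can be taken pairwise disjoint, since together they need at most $4kd_*/Q$ edges of each $E_x$.

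Define $\lambda$ and $\tau$ by
\[
\beta^\lambda=Q^{2A+1}\beta^{1/v},\qquad \beta^\tau=8.
\]
Note that $0<\tau<1$. We reward the vertices of $U$ by using the submodular function
\[
f(X)=\varphi(X)-\lambda|X\cap U|.
\]
Let $D'=\rho+1+rk\sum_{j<J}D_j$, so that $D'+2\lambda v\le D$.

Call $X$ \emph{small} if $|X|\le K/2$ and $|X\cap U|\le v$. Every $D$-block is small, by \eqref{eq:sparse} and the choice of $U$. This includes single vertices and the blocks of the given covers. It also shows that
\begin{equation}\label{eq:gap}
\text{if $X,X'$ are small and $f(X\cup X')\le D'$, then $X\cup X'$ is small,}
\end{equation}
because such a union is a $D$-block.

\medskip\noindent\textbf{States and costs.}
A \emph{state} $(S,F)$ consists of a set $F$ of edges and a small set $S$ such that $f(S)\le D'-\rho-1$ and $f(X)\ge f(S)$ for all small $X\supseteq S$. For $X\supseteq S$ put
\[
g_{S,F}(X)=\rho|X\setminus S|-\lambda|(X\setminus S)\cap U|-|\{e\in F:e\subseteq X,\ e\not\subseteq S\}|.
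\]
This function is submodular and is at least $f(X)-f(S)$. Hence it is nonnegative on small sets, and
\begin{equation}\label{eq:subadd}
g_{S,F}(X\cup X')\le g_{S,F}(X)+g_{S,F}(X')\qquad\text{for small }X,X'\supseteq S.
\end{equation}
Let $\cost(x)$ be the minimum of $g_{S,F}(X)$ over small sets $X\supseteq S\cup\{x\}$, and call a minimizing set a \emph{witness} for $x$. The set $S\cup\{x\}$ is small by \eqref{eq:gap}. So $0\le\cost(x)\le\rho$, and $\cost(x)\le\rho-\lambda$ for $x\in U\setminus S$.

Costs do not increase when we pass to a state $(S',F')$ with $S'\supseteq S$ and $F'\supseteq F$. Indeed, if $X$ is a witness in $(S,F)$, then
\[
g_{S',F'}(X\cup S')\le g_{S,F}(X\cup S')-g_{S,F}(S')\le g_{S,F}(X)-g_{S,F}(X\cap S')\le g_{S,F}(X).
\]
In particular $f(X\cup S')\le f(S')+\rho$, so $X\cup S'$ is small by \eqref{eq:gap}.

A \emph{supply} is a pair $(W,u)$, where $0\le u\le\rho$ and $W$ is a nonempty subset of $V'$ whose vertices all have cost at most $u$. Its \emph{value} is $|W|\beta^{-u}/K$. By \eqref{eq:basic}, every value is at most $\beta^\rho$.

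We will start with $f(S)\le0$ and apply the next claim at most $k$ times for each $j<J$. So its assumption on $f(S)$ will always hold.

\begin{claim}\label{clm:step}
Let $(S,F)$ be a state with $f(S)+rD_j\le D'-\rho-1$. Let $u_1,\dots,u_r\in[0,\rho]$ have sum greater than $1-\tau$. Let $h$ be the least index with $u_1+\dots+u_h>1-\tau$, and assume that $u_i=\rho$ for $i>h$. Let $\cE$ be a set of edges of $G[V']$ disjoint from $F$, each ordered as $(x_1,\dots,x_r)$ with $\cost(x_i)\le u_i$ for all $i$. Suppose that
\[
\nu(\cE):=|\cE|\beta^{1-u_1-\dots-u_r}/K\ge Q_j^r.
\]
Then there is a state $(S',F\cup\cE)$, with $S'\supseteq S$ and $f(S')\le f(S)+rD_j$, that has a supply $(W',u')$ of value at least $\nu(\cE)/Q_j^r$. Moreover:
\begin{enumerate}[label=\textnormal{(\roman*)},nosep]
\item every vertex of $W'$ is the $h$-th vertex of an edge of $\cE$;
\item $u'\le u_1+\dots+u_h-1$;
\item if $h=r$, then $|W'|\ge|\cE|/(4(\rho/\tau)^3)$.
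\end{enumerate}
\end{claim}

By pigeonhole, there are $r-h$ blocks of the $j$-th cover whose union contains the last $r-h$ vertices of at least
\[
N:=|\cE|(Q_j\beta^\rho)^{-(r-h)}\ge K\nu(\cE)Q_j^{-(r-1)}\beta^{u_1+\dots+u_h-1}\ge KQ_j/8\ge\rho K
\]
edges of $\cE$. Add these blocks to $S$ one at a time. By submodularity and \eqref{eq:sparse}, each raises $f$ by at most $D_j$, so the set stays small by \eqref{eq:gap}. Let $S'$ minimize $f$ among the small supersets of the resulting set, and put $F'=F\cup\cE$. Since $e(S')\le\rho K/2$, at least $N/2$ of the above edges are not contained in $S'$. Call these edges \emph{good}.

Put $\xi=1-u_1-\dots-u_{h-1}\ge\tau$. Suppose that $y$ is the $h$-th vertex of the good edges $e_1,\dots,e_\mu$. We show that, in the state $(S',F')$,
\begin{equation}\label{eq:mult}
\cost(y)\le u_h-\mu\xi.
\end{equation}
Take witnesses in the state $(S',F)$. Start with a witness for $y$. Add to it, one at a time, witnesses for the first $h-1$ vertices of $e_1$, then for those of $e_2$, and so on. After $e_i$ has been treated, the current set $X$ contains $e_1,\dots,e_i$, and $g_{S',F}(X)\le u_h+i(1-\xi)$ by \eqref{eq:subadd}. Hence $g_{S',F'}(X)\le u_h-i\xi$. In the same way $g_{S',F'}(X)\le\rho+1$ at every intermediate stage. So $f(X)\le D'$ throughout, and by induction \eqref{eq:gap} keeps $X$ small. This justifies each use of \eqref{eq:subadd} and proves \eqref{eq:mult}. Since costs are nonnegative, we also get $\mu\le\rho/\tau$.

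Let $W_\mu$ be the set of vertices that are the $h$-th vertex of exactly $\mu$ good edges. As $\sum_\mu\mu|W_\mu|\ge N/2$ and $\sum_\mu\mu^{-2}<2$, some $\mu\ge1$ has $|W_\mu|\ge N/(4\mu^3)$. Take $W'=W_\mu$ and $u'=u_h-\mu\xi$. Then (i)--(iii) hold. Since $\beta^{(\mu-1)\xi}\ge8^{\mu-1}\ge\mu^3$, the value of $(W',u')$ is at least
\[
\frac{N}{4K}\beta^{1-u_1-\dots-u_h}\ge\frac{\nu(\cE)}{4Q_j^{r-1}}\ge\frac{\nu(\cE)}{Q_j^r}.
\]
This proves the claim.\hfill$\blacksquare$

\begin{claim}\label{clm:double}
Suppose that a state has a supply of value $\nu\ge Q_j^{2A}$, and that $F$ contains no edge from a layer of level $j$. Then at most $k$ applications of Claim~\ref{clm:step}, using only edges of level $j$, produce a supply of value at least $\nu^2/Q_j^A$.
\end{claim}

Write $q=Q_j$ and $m=\lceil d_*/q\rceil$. We have $q^{2A}\le\nu\le d_*^\alpha$, so $q\le d_*^{1/4}$ and the layers of level $j$ exist.

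A \emph{basic step} from a supply $(W,u)$ is the following application of Claim~\ref{clm:step}. The set $\cE$ contains at least $m/8$ unused edges owned by each vertex of $W$. The owner is listed first, and $(u_1,\dots,u_r)=(u,\rho,\dots,\rho)$. Unless stated otherwise, we take all $m$ edges of each vertex of $W$ from a new layer. Since $m\ge\beta^{(r-1)\rho-1}/q$, the number $\nu(\cE)$ is at least the value of $(W,u)$ divided by $8q$. So a basic step divides the value by at most $q^{r+2}$. All values below stay above $q^A$, so the claim is always applicable. There are two kinds of basic step.
\begin{itemize}[nosep]
\item If $u>1-\tau$, then $h=1$, so $W'\subseteq W$ and $0\le u'\le u-1$. Thus at most $\rho$ basic steps turn any supply $(W,u)$ into a supply $(W',u')$ with $W'\subseteq W$ and $u'\le1-\tau$. We call this \emph{reducing} the supply.
\item If $u\le1-\tau$, then $h\ge2$. We may put any vertex other than the owner in position $h$.
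\end{itemize}

First, perform basic steps for as long as $u+(r-2)\rho\le1-\tau$. In such a step $h=r$. Since $\rho/\tau=O(\log d_*)$, part (iii) shows that $|W|$ is multiplied by at least $d_*^{1/2}$. Initially $|W|\ge K$, and always $|W|\le Kd_*^\alpha$. So after at most $2\alpha$ steps we have a supply $(W,u)$, of value $\nu_1$ say, with
\begin{equation}\label{eq:normal}
u+(r-2)\rho>1-\tau.
\end{equation}

Take the $m|W|$ edges owned by $W$ in a new layer. In each of them choose a \emph{tip}, which is a vertex other than the owner. By \eqref{eq:basic} and \eqref{eq:normal},
\begin{equation}\label{eq:tips}
T:=\frac{m|W|}{2n}\ge\frac{\nu_1\beta^{u+(r-2)\rho-1}}{2q}\ge\frac{\nu_1}{16q}\ge2.
\end{equation}
Discard the edges whose tip is the tip of fewer than $T$ edges. At least half the edges remain. Split the edges at each remaining tip as evenly as possible between two sets $\cE_1$ and $\cE_2$, giving the larger part to $\cE_1$. Then $|\cE_1|\ge m|W|/4$, and every remaining tip is the tip of at least $T/3$ edges of $\cE_2$. Let $W_1$ be the set of vertices that own at least $m/8$ edges of $\cE_1$. Then $|W_1|\ge|W|/8$.

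Reduce the supply $(W_1,u)$. Next perform a basic step using the edges of $\cE_1$, with the tip in position $h$, and reduce again. We obtain a supply $(W_2,\tilde u)$, of value $\nu_2$ say, such that $\tilde u\le1-\tau$ and every vertex of $W_2$ is a remaining tip. So far we have made at most $2\alpha+2\rho+1\le k-1$ steps. Hence $\nu_1,\nu_2\ge\nu q^{-k(r+2)-1}$.

Finally, let $\cE$ consist of the edges of $\cE_2$ with tip in $W_2$. List the tip first and the owner second. The owner lies in $W$ and still has cost at most $u$, so we may take
\[
(u_1,\dots,u_r)=(\tilde u,u,\rho,\dots,\rho).
\]
The sum exceeds $1-\tau$ by \eqref{eq:normal}, and $h\ge2$. By \eqref{eq:tips},
\[
\nu(\cE)\ge\frac{|W_2|T}{3K}\beta^{1-\tilde u-u-(r-2)\rho}\ge\frac{\nu_1\nu_2}{6q}.
\]
Claim~\ref{clm:step} now gives a supply of value at least $\nu_1\nu_2/q^{r+2}\ge\nu^2/q^A$.\hfill$\blacksquare$

\medskip
To finish, let $S$ minimize $f$ among all small sets, and let $F=\varnothing$. Then $f(S)\le0$. Since $|U|>n/P\ge v$, some vertex of $U$ lies outside $S$, and so $\lambda\le\rho$. Thus $(U\cap V',\rho-\lambda)$ is a supply. Its value is at least $\beta^\lambda/(2P)\ge\nu_0$, where $\nu_0=Q^{2A}\beta^{1/v}$.

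Apply Claim~\ref{clm:double} for $j=0,\dots,J-1$. A value of at least $\nu_0^{(3/2)^j}$ is at least $Q_j^{2A}$, so the claim turns it into a value of at least $\nu_0^{(3/2)^{j+1}}$. We end with a value of at least $\beta^{(3/2)^J/v}>\beta^\rho$, which is impossible.
\end{proof}

\subsection{Covering by blocks}

\begin{proposition}\label{prop:cover}
There is a constant $C_2=C_2(r,s,\eta)$ with the following property. For $2\le P<K$, put
\[
D(P)=C_2\left(\frac{K}{\sqrt P\log\beta}+\log(2+K/P)\left(\frac{\log K}{\log P}\right)^{\eta}\right).
\]
If $D(P)\le\eps K/2$, then $G$ is $(P,D(P))$-coverable.
\end{proposition}
\begin{proof}
We use downward induction on $\lfloor\log_2P\rfloor$. Apply Lemma~\ref{lem:growth} with $Q=P^{M}$, where $M\ge C_1$ is a large constant. If $Q_j\ge K$, take $D_j=\rho$. Otherwise take $D_j=D(Q_j)$. This is allowed by induction, since $D(\cdot)$ is decreasing. Writing $M_j=(3/2)^jM$, we have
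\[
D(Q_j)\le\bigl(2^{-(M_j-1)/2}+M_j^{-\eta}\bigr)D(P).
\]
Choose $M$ so that these coefficients sum to at most $1/(2C_1)$. Then the number $D$ in Lemma~\ref{lem:growth} is at most
\[
\frac{D(P)}2+C_1\left(1+\frac{MK\log P}{P\log\beta}+\rho J\right).
\]
As $\log P\le\sqrt P$ and $J=O(\log(2+K/P))$, this is at most $D(P)$ when $C_2$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=C(w+L\log^{1+\eta}(3+L))$. Then $K/\log^{1+\eta}K=\Omega(CL/\log^2C)$. So \eqref{eq:eps} gives
\[
D(2)=O\left(\frac K{\log\beta}+\log^{1+\eta}K\right)=O\left(\frac{\eps K}{\log C}\right),
\]
which is less than $\eps K/4$ for large $C$. By Proposition~\ref{prop:cover}, at least $n/2$ vertices are covered by at most $2n/K$ sets that are $D(2)$-blocks. One of these has at least $K/4$ vertices, contradicting \eqref{eq:sparse}.
\end{proof}

\section{Upper bound: rational \texorpdfstring{$s$}{s}}
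Write $\rho_0=a/b$ in lowest terms. Put $\ell=\log^{1+\eta}(3+w)$ and $K=C(w+L\ell)$. If $w\ge\log n$ then $L=O(w)$, and if $w\le n^{-1/(2a)}$ then $L=O(1)$. In both cases Theorem~\ref{thm:main} already gives the bound. So we assume that
\[
n^{-1/(2a)}\le w\le\log n.
\]
Then $1\le L\le2\log n$ and $K\le\log^2n$.

For a subhypergraph $R$ of $G$, let $\varphi_0(R)=\rho_0|V(R)|-e(R)$. This is positive whenever $1\le|V(R)|\le K$. For a set $X$, write $\varphi_0(X)=\varphi_0(G[X])$. A \emph{$\zeta$-piece} is a set $X$ with $|X|\le\zeta K$ and $\varphi_0(X)\le\zeta K/L$.

\subsection{Chains}
Put $u_0=\rho_0$. For $1\le i\le a$, let $k_i$ be the integer for which
\[
u_i:=u_{i-1}+k_i\rho_0-1\in(0,\rho_0].
\]
Then $0\le k_i\le r-1$. Since $bu_i\equiv-ib\pmod a$, the numbers $u_0,\dots,u_{a-1}$ are $1/b,\dots,a/b$ in some order, and $u_a=\rho_0$. Hence $k_a\ge1$ and $k_1+\dots+k_a=b<a(r-1)$. Let $p<a$ be the index with $u_p=1/b$.

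For $0\le i\le j\le a$, an \emph{$(i,j)$-chain over $S$} is a sequence $x_i,e_{i+1},x_{i+1},\dots,e_j,x_j$ of vertices and distinct edges with the following properties. Each $e_l$ contains $x_{l-1}$, and there is a set $Z_l\subseteq e_l\setminus\{x_{l-1}\}$ of size $k_l$ with $e_l\subseteq S\cup Z_l\cup\{x_{l-1}\}$. Moreover, $x_l\in Z_l$ if $k_l\ge1$, and $x_l=x_{l-1}$ if $k_l=0$.

\begin{lemma}\label{lem:chain}
Let $R\supseteq G[S]$ be a subhypergraph of $G$, and let all chains be over $S$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item By adding part of a $(0,p)$-chain to $R$, we can include its first vertex while increasing $\varphi_0$ by at most $1/b$.
\item Consider an $(i,j)$-chain with $i<j$ and $e_j\notin E(R)$. In each of the following cases, we can decrease $\varphi_0$ by at least $1/b$ by adding parts of the chains mentioned.
\begin{enumerate}[label=\textnormal{(b\arabic*)},nosep]
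\item $(i,j)=(0,p)$ and $x_0\in V(R)$.
\item $(i,j)=(p,a)$ and $x_p,x_a\in V(R)$.
\item $j<a$ and $x_j\in V(R)$, and either $i=0$, or $i=p$ and $x_p$ is the first vertex of a $(0,p)$-chain avoiding $e_j$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that none of $e_{l+1},\dots,e_{l'}$ is in $R$. Add these edges and $x_l$. The new vertices lie in $\{x_l\}\cup Z_{l+1}\cup\dots\cup Z_{l'}$, so $\varphi_0$ increases by at most $\rho_0+u_{l'}-u_l$. This bound drops by $\rho_0$ if $x_l$ or $x_{l'}$ is already in $R$. It drops by $2\rho_0$ if both are, provided that $l'>l$ and $k_{l'}\ge1$.

For (a), add the longest initial segment with no edge in $R$. If this is the whole chain, the increase is at most $u_p=1/b$. Otherwise its last vertex $x_{l'}$ is in $R$, and the increase is at most $u_{l'}-u_0\le0$.

For (b), add the longest final segment with no edge in $R$. It starts at some $x_l$ with $l<j$, and $x_l\in V(R)$ if $l>i$. In case (b1) the increase is at most $u_p-u_l\le-1/b$. In case (b2) it is at most $u_a-u_l-\rho_0\le-1/b$.

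In case (b3), if $k_j=0$ we add only $e_j$, which decreases $\varphi_0$ by $1$. So let $k_j\ge1$, and note that $u_j\le\rho_0-1/b$. If $i=0$, the increase is at most $u_j-\rho_0\le-1/b$, whether or not $l=0$. If $i=p$, first include $x_p$ by (a), and only then choose the final segment. The total increase is at most $1/b+u_j-u_l-\rho_0\le-1/b$.
\end{proof}

\subsection{Reduction to an auxiliary multigraph}

\begin{lemma}\label{lem:auxiliary}
There are constants $C_3,\zeta_0>0$ depending only on $r$ and $s$, and for every $0<\gamma\le1$ there are constants $\gamma',c,\theta_0>0$, such that the following holds for large $n$. Let $v\ge\theta_0w$ and $L/K\le\zeta\le\zeta_0$. Suppose that at most $n/v$ $\zeta$-pieces cover all but at most $\gamma'n$ vertices, and let $|U|\ge\gamma n$.

Then there are sets $W\subseteq U$ and $W'\subseteq V(G)$ of the same size $m\ge K$, and a bipartite multigraph $\Gamma$ between disjoint copies of $W$ and $W'$, such that $e(\Gamma)\ge cmv/w$ and the following holds. For every subgraph $\Gamma'\subseteq\Gamma$, some subhypergraph $R$ of $G$ contains the vertices of $\Gamma'$ and satisfies
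\begin{equation}\label{eq:lift}
|V(R)|\le C_3\bigl(\zeta K+|V(\Gamma')|+e(\Gamma')\bigr),\qquad
\varphi_0(R)\le\frac{C_3\zeta K}{L}+\frac{|V(\Gamma')|-e(\Gamma')}{b}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\gamma_1=\gamma/(100r^2)$, $\gamma'=\gamma_1/(100r^2)$ and $\theta=v/w\ge1$. Let $Y_1$ be the set of uncovered vertices. In this proof the constants in $\Omega(\cdot)$ may depend on $\gamma$, but not on $\theta$. Every set $S$ below is a union of at most $3ra$ pieces of the cover. By submodularity, $|S|\le3ra\zeta K$ and $\varphi_0(S)\le3ra\zeta K/L$.

Define $N_0=n$ and $N_l=N_{l-1}\,d(v/n)^{r-1-k_l}$. Since $d=(n/w)^{r-1-1/\rho_0}$,
\[
N_l=w(n/w)^{u_l/\rho_0}\,\theta^{\sum_{t\le l}(r-1-k_t)}.
\]
Thus $N_l\ge n^{1/(2a)}$ for all $l$, which is much larger than $K$. Also $N_a\ge\theta n$. If $a\ge2$, then $N_l\ge(n/w)^{1/a}N_p$ for all $l>p$.

A \emph{cluster} is a set $W$ together with a $(0,p)$-chain starting at each of its vertices, where all these chains are over the same union of at most $ra$ pieces. If $a=1$, then $p=0$ and every set is a cluster, with no edges.

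\begin{claim}\label{clm:chains}
Let $V'$ be given by Lemma~\ref{lem:own} for some $Y\supseteq Y_1$, and let $X\subseteq V'$. Assume one of the following.
\begin{itemize}[nosep]
\item $(i,j)=(0,p)$ with $p>0$, $|X|=\Omega(n)$ and $F=\varnothing$.
\item $(i,j)=(p,a)$, $X$ is a cluster with $\Omega(N_p)\le|X|\le N_p$, and $F$ is the set of edges of its chains.
\end{itemize}
Then there are $\Omega(N_j)$ $(i,j)$-chains in $G[V']$ that start in $X$ and are over a common set $S$. The last edge of each lies neither in $G[S]$, nor in $F$, nor in another of these chains. In the first case, the chains have $\Omega(N_p)$ distinct first vertices.
\end{claim}

Start with $S=\varnothing$ in the first case, and with the pieces of the cluster in the second. Split each $E_x$ into $a$ parts of size $\Omega(d)$. Suppose that we have $\Omega(N_{l-1})$ $(i,l-1)$-chains with distinct last vertices; for $l=i+1$ these are the vertices of $X$. Extend each chain by every edge in the $l$-th part of $E_x$, where $x$ is its last vertex, and choose $Z_l$ and $x_l$ arbitrarily. The new edges are distinct and differ from all earlier edges of these chains.

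By pigeonhole, we can add $r-1-k_l$ pieces to $S$ so that $\Omega(N_l)$ of the extensions are $(i,l)$-chains over $S$. Discard those whose last edge is in $G[S]$ or $F$. There are at most $\rho_0K+|F|=o(N_l)$ of them. If $l=j$, we have the required chains.

Suppose that $l<j$. We claim that the number of distinct last vertices is at least a $1/(2a+2)$ fraction of the number of chains. If not, we can form $\Omega(N_l)\ge K$ disjoint groups of $a+1$ chains, where the chains of a group share their last vertex. Start with $R=G[S]$ and treat the groups in turn. Adding the common vertex increases $\varphi_0$ by at most $a/b$. Each chain of the group then decreases it by at least $1/b$, by Lemma~\ref{lem:chain}(b3). After $\lfloor b\varphi_0(S)\rfloor+1$ groups we have $\varphi_0(R)<0$, while $|V(R)|=O(\zeta K)\le K$. This is a contradiction. So we can keep one chain for each last vertex and continue.

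The statement about first vertices follows from the same grouping argument, with (b1) in place of (b3).\hfill$\blacksquare$

\medskip
Applying Lemma~\ref{lem:own} to $Y_1$ removes at most $\gamma_1n/2$ vertices. So, by Claim~\ref{clm:chains}, there is an integer $m$ with $\Omega(N_p)\le m\le N_p$ such that every set of at least $\gamma_1n$ vertices contains a cluster of size $m$. (For $p=0$ this is trivial.) Hence at most $n/m$ such clusters cover all vertices outside a set $Y_2$ with $|Y_2|\le\gamma_1n$.

Now apply Lemma~\ref{lem:own} to $Y_1\cup Y_2$. The resulting set $V'$ has $|U\cap V'|\ge\gamma n/2$, so $U\cap V'$ contains a cluster $W$ of size $m$. Claim~\ref{clm:chains} gives $\Omega(\theta n)$ $(p,a)$-chains starting in $W$. Of these, $\Omega(\theta m)$ end in the same cluster $W'$. Add the pieces of $W'$ to $S$. Discard the chains whose last edge is in $G[S]$ or in a chain of the cluster $W'$. There are at most $\rho_0K+am$ of them, so $\Omega(\theta m)$ chains remain if $\theta_0$ is large.

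For each remaining chain, let $\Gamma$ have an edge joining its first and last vertices. Given $\Gamma'$, start with $G[S]$. Include the vertices of $\Gamma'$ by Lemma~\ref{lem:chain}(a), and then apply (b2) once for each edge of $\Gamma'$. Each operation adds $O(1)$ vertices, and \eqref{eq:lift} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $\gamma_2$ be the value of $\gamma'$ given by Lemma~\ref{lem:auxiliary} for $\gamma=1$. Let $\gamma',c,\theta_0$ be the constants it gives for $\gamma=\gamma_2$, and put $M=\max\{\theta_0,3/c\}$. Choose constants $\zeta_1,\zeta_2$ with
\[
1/C\ll\zeta_2\ll\zeta_1\ll1,
\]
each sufficiently small in terms of the later ones and of $r,s,\eta$.

\medskip\noindent\textbf{Step 1: a first cover.}
Put $v=\max\{1,Mw\}$ and $P=K/v$. Then $P=\Omega(C)$, so $1/P\le\gamma'$. Suppose that $v>1$. We have $K=O(C\ell\log n)$, $v=O(\log n)$, $\log\beta=\Theta(\log n)$ and $\log K/\log P\le1+\log v$. Therefore
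\[
D(P)=O\left(\frac{\sqrt{Kv}}{\log n}+\ell\right)=O(\sqrt C\,\ell)=O\left(\frac{K}{\sqrt C\,L}\right).
\]
By \eqref{eq:eps}, Proposition~\ref{prop:cover} applies. By \eqref{eq:eps} and \eqref{eq:sparse}, its blocks are $\zeta$-pieces for some $\zeta=\Theta(C^{-1/2})$ with $\zeta\ge L/K$. If $v=1$, we use single vertices instead. In both cases at most $n/v$ $\zeta$-pieces cover all but at most $\gamma'n$ vertices.

\medskip\noindent\textbf{Step 2: a cover by large pieces.}
Let $|U|\ge\gamma_2n$, and take $\Gamma$ from Lemma~\ref{lem:auxiliary}. It has $2m$ vertices and at least $3m$ edges. So it contains edge-disjoint cycles of total length at least $m\ge K$, where two parallel edges count as a cycle. Put $E=\lceil\zeta_2K\rceil$. Taking some of these cycles and a subpath of one more, we obtain a subgraph $\Gamma'$ with exactly $E$ edges, no isolated vertex, and at most two vertices of degree one. Thus $|V(\Gamma')|\le E+1$, and at most $E/2+1$ vertices of $\Gamma'$ lie on the side $W'$.

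Let $R$ be as in \eqref{eq:lift}. Then $V(R)$ is a $\zeta_1$-piece. Since $\varphi_0(R)>0$, we also have
\[
|V(\Gamma')|\ge E-bC_3\zeta K/L\ge7E/8.
\]
So $R$ contains at least $E/4$ vertices of $W\subseteq U$. Applying this repeatedly, we cover all but at most $\gamma_2n$ vertices by at most $n/v'$ $\zeta_1$-pieces, where $v'=\zeta_2K/4$.

\medskip\noindent\textbf{Step 3: a dense subhypergraph.}
Apply Lemma~\ref{lem:auxiliary} to the new cover, with $\gamma=1$ and $U=V(G)$. The multigraph has at most $2n$ vertices, and its average degree is $\Omega(\zeta_2K/w)$, where $K/w\ge C$. Deleting vertices of low degree leaves a subgraph with at least $K$ edges and minimum degree at least $\sqrt{K/w}+1$. Put $x=\lceil bC_3\zeta_1K/L\rceil$. By Lemma~\ref{lem:excess} and \eqref{eq:eps}, there is a subgraph $\Gamma'$ with
\[
e(\Gamma')-|V(\Gamma')|\ge x,\qquad e(\Gamma')=O(xL)=O(\zeta_1K).
\]
By \eqref{eq:lift}, there is a nonempty subhypergraph $R$ with $|V(R)|=O(\zeta_1K)\le K$ and $\varphi_0(R)\le0$. This contradicts the assumption that $G$ is $K$-sparse.
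\end{proof}

\end{document}
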